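\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximate periods and few distances]{Approximate Periods of Cartesian Products with Few Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $N$ real numbers such that $A\times A$ spans at most $N^{2+o(1)}$ distances. We show that there are $N^{1/7-o(1)}$ translations, each carrying $N^{1-o(1)}$ elements of $A$ into $A$. Hence $A\times A$ has non-trivial lines with $N^{1-o(1)}$ points, which is optimal, and $A$ has polynomially large subsets with doubling $N^{o(1)}$. A similar conclusion holds for any set of $n$ points in the plane with $n^{1+o(1)}$ distances and at most $n^{5/3}$ differences.
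\end{abstract}

\maketitle

\section{Introduction}

For a finite set $\cP$ in the plane, write
\[\Delta(\cP)=\{|p-q|^2:p,q\in\cP,\ p\neq q\}.\]
A square grid with $n$ points has $|\Delta(\cP)|\ll n/\sqrt{\log n}$, and Erd\H{o}s \cite{E1} conjectured that no set does essentially better. This is known up to a factor of $\sqrt{\log n}$, by \cite{GK}.

\begin{Theorem}[Guth-Katz]\label{GK}
A set $\cP$ of $n$ points in the plane contains $O(n^3\log n)$ quadruples with $|p-q|=|p'-q'|\neq0$. In particular $|\Delta(\cP)|\gg n/\log n$.
\end{Theorem}

It is not known which sets come close to this bound. Erd\H{o}s \cite{E2} expected them to resemble lattices, and proposed as a first test that some line should contain about $n^{1/2}$ of the points; see \cite{SZZ,MP} for related work. Hanson \cite{H} took up the case $\cP=A\times A$ with $|A|=N$. Here the axis-parallel lines and the diagonal pass the test for trivial reasons, and the real question is whether $A$ has additive structure. Assuming $|\Delta(A\times A)|\ll N^2$, he proved that $|A-A|\ll N^{15/8}$, and deduced that some non-trivial line contains $\gg N^{1/8}$ points. Roche-Newton \cite{RN} lowered the first exponent to $20/11$. Pohoata \cite{Po} lowered it to $12/7+o(1)$, which gives lines with $N^{2/7-o(1)}$ points and $N^{16/7-o(1)}$ solutions to $a+b=c+d$ in $A$. Near-optimal additive structure is known for products with five or more factors \cite{RZ}.

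The planar bounds do not distinguish $A$ from a random subset of $\{1,\dots,N^{12/7}\}$, in which no non-zero difference is represented more than $O(N^{2/7})$ times. We show that $A$ in fact has many approximate periods, as a progression does.

\begin{UnnumberedTheorem}[Main theorem]
For every $\eps>0$ there is an $\eta>0$ such that the following holds for large $N$. If $A$ is a set of $N$ real numbers with $|\Delta(A\times A)|\leq N^{2+\eta}$, then at least $N^{1/7-\eps}$ numbers $x$ satisfy
\[|A\cap(A+x)|\geq N^{1-\eps}.\]
Moreover, $a+b=c+d$ has at least $N^{17/7-\eps}$ solutions in $A$.
\end{UnnumberedTheorem}

So the non-trivial lines pass Erd\H{o}s' test with the optimal exponent, and $A$ has lattice structure in the usual sense of additive combinatorics.

\begin{UnnumberedTheorem}[Rich lines and small doubling]
Let $\eps>0$, let $\eta$ be small and $N$ large in terms of $\eps$, and let $A$ be as above.
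\begin{enumerate}[\upshape(i)]
\item There are at least $N^{1/7-\eps}$ lines of slope $1$, each containing at least $N^{1-\eps}$ points of $A\times A$.
\item There are sets $V$ and $X$ with
\[|V|\geq N^{1/7-\eps},\qquad|V+V|\leq N^{\eps}|V|,\qquad|X||V|\leq N^{1+\eps},\]
such that $X+V$ contains at least $N^{1-\eps}$ elements of $A$.
\end{enumerate}
\end{UnnumberedTheorem}
\begin{proof}
Apply the main theorem with a much smaller $\eps'$, and let $B$ consist of $\lceil N^{1/7-\eps'}\rceil$ of the numbers $x$ it provides. The lines $a-b=x$ give (i). At least $N^{1-\eps'}|B|$ pairs $(a,x)\in A\times B$ have $a+x\in A$. By Cauchy-Schwarz, $a+x=a'+x'$ has at least $N^{-2\eps'}|A||B|^2$ solutions. Under this hypothesis the asymmetric Balog-Szemer\'edi-Gowers theorem \cite[Theorem 2.35]{TV} gives $V$ and $X$ as in (ii), with a translate of $V$ containing $N^{-\eps/2}|B|$ elements of $B$.
\end{proof}

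Most of the proof makes no use of the product structure.

\begin{UnnumberedTheorem}[General point sets]
There is an absolute constant $\gamma<3/2$ with the following property. Let $\eps>0$, and let $\eta$ be small and $n$ large in terms of $\eps$. If $\cP$ is a set of $n$ points in the plane with $|\Delta(\cP)|\leq n^{1+\eta}$ and $|\cP-\cP|\leq n^{1+\delta}$, where $\delta\leq2/3$, then at least $n^{1-\gamma\delta-\eps}$ vectors $x$ satisfy $|\cP\cap(\cP+x)|\geq n^{1-\eps}$.
\end{UnnumberedTheorem}

The mechanism is a self-improvement. If $\cP$ has few distances and adding a set $T$ enlarges $\cP$ by a factor $G$, then a subset of $T$ of density $1/G$ enlarges it by a factor of less than $G^{1/3}$. Repeating this forever costs less than $G^{3/2}$ in density. We also sharpen the argument of Hanson and Pohoata, to show that a Cartesian product can start the process with $|T|=n$ and $G=n^{2/3}$. The two estimates just meet.

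We rely on two recent preprints of OpenAI, \cite{O2} for the first statement below and \cite[Theorem 1.1]{O1} for the second.

\begin{Theorem}[Unit and pinned distances]\label{OAI}\leavevmode
\begin{enumerate}[\upshape(i)]
\item There is a constant $1\leq\beta<4/3$ such that any given distance occurs $O(m^\beta)$ times among $m$ points in the plane.
\item Fix $s>0$. In a planar set of $m$ points, the proportion of pairs $(p,q)$ for which the circle through $q$ with centre $p$ contains at least $m^s$ of the points tends to $0$ as $m\to\infty$, uniformly in the set.
\end{enumerate}
\end{Theorem}

We take $\gamma=1/(2-\beta)$. Our debt to \cite{O1} goes beyond (ii). From that paper we take the idea of factoring the squared distance over a number field, cutting an extremal configuration into cells at each place, and using the product formula to show that large subsets are equidistributed. The last step is a relative of Gallagher's larger sieve \cite{Ga}. The new ingredients are Lemma \ref{Key}, the use of a triple correlation to show that equidistribution forces few triangles, and the iteration described above.

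The strongest expected statement is the following, from \cite{Po}.

\begin{Conjecture}[Pohoata]
If $|\Delta(A\times A)|=o(N^2)$ then $|A-A|\ll_\eps N^{1+\eps}$.
\end{Conjecture}

Its conclusion would replace $1/7$ by $1$. We do not prove it. Since our arguments discard unpopular differences, they also do not lower the exponent $12/7$ for the full difference set.

\section{Proofs}

We argue with a sequence of examples whose size parameter $n$ tends to infinity, and take limits along a fixed non-principal ultrafilter. All sets have size $n^{O(1)}$. Write $X\lesssim Y$ if $X\leq n^{o(1)}Y$, and $X\approx Y$ if also $Y\lesssim X$. Write $X\lll Y$, and call $X/Y$ \emph{negligible}, if $X\leq n^{-c}Y$ for some fixed $c>0$. Exactly one of $X\lll Y$ and $Y\lesssim X$ holds. A subset is \emph{dense} if its proportion is $\gtrsim1$. Estimates for the members of a family are uniform. We often use the diagonal argument: if for each fixed $c>0$ some object satisfies given estimates up to a factor $n^c$, then some object satisfies them up to a factor $n^{o(1)}$.

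Everything rests on the following lemma, which says that sets with the same few distances cannot overlap in many points without overlapping in many pairs. For a family $\cC$ of sets, a \emph{flag} is a triple $(C,p,q)$ with $C\in\cC$ and $p,q$ distinct points of $C$.

\begin{Lemma}\label{Key}
Let $\cC$ be a non-empty family of subsets of a finite set $Y\subset\RR^2$, with repetitions allowed. Suppose that each member has $\approx M$ points, and at least two, and that $\Delta=\bigcup_{C\in\cC}\Delta(C)$ has size $\lesssim M$. Put
\[r=|\cC|M/|Y|,\qquad G=|Y|/M.\]
Then for a dense set of flags $(C,p,q)$, the pair $\{p,q\}$ lies in $\gtrsim rG^{1-\beta}$ members of $\cC$.
\end{Lemma}

We shall shrink the members of $\cC$ until they are either tiny or essentially congruent. The second case is covered by the next lemma.

\begin{Lemma}\label{Copies}
Let $\Omega,Y\subset\RR^2$ with $|\Omega|\lesssim M$ and $1\lll M$. If $\Gamma$ is a set of rigid motions with $|g\Omega\cap Y|\gtrsim M$ for $g\in\Gamma$, then $|\Gamma|\lesssim|Y|(|Y|/M)^{\beta-1}$.
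\end{Lemma}
\begin{proof}
Fix $g\in\Gamma$. For $a\in\Omega\cap g^{-1}Y$, let $b$ be a nearest other point of this set, and consider the closed disc through $b$ with centre $a$. No point lies in more than seven of these discs, since two centres subtend an angle of at least $\pi/3$ at any other common point. So for half of the $a$, the disc contains $\lesssim1$ points of $\Omega$ and at most $B\approx|Y|/M$ points of $g^{-1}Y$.

Only $\lesssim M$ pairs $(a,b)\in\Omega^2$ have the first property. Hence a single pair occurs in this way for a dense set of $g$. We obtain $\gtrsim|\Gamma|$ distinct pairs $(ga,gb)\in Y^2$ at distance $s=|a-b|$ whose first point is \emph{light}, meaning that at most $B$ points of $Y$ lie within $s$ of it.

Take a square grid of side $s/2$. A square containing $l\geq1$ light points has $l\leq B$. Let $m\geq l$ be the number of points of $Y$ within $s$ of the square. Splitting these into groups of at most $l$ and using Theorem \ref{OAI}(i), we see that $O(ml^{\beta-1})$ of our pairs start in the square. The numbers $m$ sum to $O(|Y|)$.
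\end{proof}

Suppose now that Lemma \ref{Key} is false. Then there is a $c_0>0$ with the following property. Put $\mu=n^{-c_0}rG^{1-\beta}$, and call a pair \emph{bad} if it lies in more than $\mu$ members. Then the proportion of flags with a bad pair is at most $n^{-c_0}$. By the transfer principle for real closed fields, we may assume that the points of $Y$ have algebraic coordinates, without changing which distances are equal.

Keep $r,G,\mu,c_0$ and the set of bad pairs fixed. Call a system $(Y,\cC,M)$, inside the original set $Y$, \emph{admissible} if it satisfies the hypotheses of Lemma \ref{Key} and
\begin{itemize}
\item $|Y|\lesssim GM$ and $|\cC|M\gtrsim r|Y|$;
\item the proportion of bad flags is $\lesssim n^{-c_0}$;
\item each pair which is not bad lies in at most $\mu$ members.
\end{itemize}
By the diagonal argument, there is an admissible system for which the limit of $\log M/\log n$ is least. We work with this system and prove that
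\begin{equation}\label{Goal}
|\cC|M/\mu\lesssim|Y|G^{\beta-1}.
\end{equation}
This gives $r/\mu\lesssim G^{\beta-1}$, contrary to the definition of $\mu$.

If $M\lesssim1$, then $Y$ contains $\gtrsim|\cC|/\mu$ distinct pairs spanning $\lesssim1$ distances, and \eqref{Goal} follows from Theorem \ref{OAI}(i). So assume that $1\lll M$. We may pass to a dense subfamily, or to dense subsets of the members, without losing admissibility.

We first make each member $C$ \emph{regular}: from each of its points there are $\gtrsim M$ distinct distances, each of which is attained by $\gtrsim M$ pairs in $C$. By Theorem \ref{OAI}(ii), there is a graph containing half the pairs of $C$ in which each distance occurs $\lesssim1$ times at each vertex. Say it has $e$ edges. Repeatedly delete vertices of degree less than $e/(4|C|)$ and distances with fewer than $e/(4|\Delta|)$ edges. At least $e/2$ edges survive, and the remaining vertices form a dense regular subset.

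Let $\mathbb K$ be a number field containing $i$ and all the coordinates. For a point $p=(x,y)$ put $z_1(p)=x+iy$ and $z_2(p)=x-iy$. For two points $p,q$ put $\xi_j=z_j(p)-z_j(q)$, so that
\[d_{pq}:=|p-q|^2=\xi_1\xi_2.\]
Each place $v$ of $\mathbb K$ has an absolute value $|\cdot|_v$ and a weight $\sigma_v>0$, normalized as usual. Thus an archimedean $|\cdot|_v$ is the ordinary modulus under a complex embedding, the archimedean weights sum to $1$, and the product formula reads $\sum_v\sigma_v\log|d|_v=0$ for $d\neq0$. Put
\[\bk(d)=(-\log|d|_v)_v,\qquad\|\mathbf x\|=\sum_v\sigma_v|x_v|.\]

The following quantities depend on a member $C$. Let $R_{j,v}$ be the diameter of $z_j(C)$ for $|\cdot|_v$, multiplied by $n$ if $v$ is archimedean. For $p\neq q$ let $k(p,q)$ be the vector with coordinates
\[k_v(p,q)=\log\frac{R_{1,v}R_{2,v}}{|d_{pq}|_v}\geq0.\]
It differs from $\bk(d_{pq})$ by a vector depending only on $C$. By the product formula,
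\begin{equation}\label{Height}
\sum_v\sigma_vk_v(p,q)=H(C)
\end{equation}
does not depend on the pair, and $H(C)\geq\log n$. In particular $\|\bk(d)-\bk(d')\|\leq2H(C)$ for $d,d'\in\Delta(C)$. For $2/|C|\leq\tau\leq1/4$, let $\rho_{j,v}=\rho_{j,v}(\tau)$ be the least radius of a closed $v$-adic ball, centred in $z_j(C)$, which contains at least $\tau|C|$ points of $z_j(C)$.

\begin{Lemma}\label{Spread}
For a regular member $C$ and any vector $\bm$, the average of $\|\bk(d_{pq})-\bm\|$ over the pairs of $C$ is $\gtrsim H(C)$.
\end{Lemma}
\begin{proof}
Fix a place $v$ and a number $m$, and put $\omega=\EE|k_v-m|$. It suffices to prove that $\EE k_v\lesssim\omega$. Choose $K=n^{o(1)}$, tending to infinity, so that regularity holds with $|C|/K$ for both bounds, and take $\tau=1/(4K)$. Lengths below are measured in the coordinate $z_1$, and terms $O(1)$ are absent when $v$ is finite.

Suppose that $p,p'$ are within $a$ of each other and that $q$ is at least $b$ from both. The triangle inequality in the coordinate $z_2$ gives $|d_{pp'}|_v\leq e^{O(1)}(a/b)\max(|d_{pq}|_v,|d_{p'q}|_v)$. Hence
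\begin{equation}\label{Triangle}
\log(b/a)\leq O(1)+|k_v(p,p')-m|+|k_v(p,q)-m|+|k_v(p',q)-m|.
\end{equation}
Let $o$ be the centre of a ball realizing $\rho=\rho_{1,v}$. Let $\rho'$ be the least radius about $o$ which captures $(1-\tau)|C|$ points, and let $\rho''$ be the least which captures all of them. Average \eqref{Triangle} over $p,p'$ within $\rho$ of $o$ and $q$ at least $\rho'$ from $o$. This gives
\[\log(\rho'/\rho)\leq O(1)+CK^2\omega\]
with $C$ absolute. Next let $q$ be a point at distance $\rho''$ from $o$. By regularity there are $|C|/(2K)$ points $p$ within $\rho'$ of $o$ for which the $d_{pq}$ are distinct and each is attained $|C|/K$ times. The average of $|k_v(p,q)-m|$ over these points is at most $2K^2\omega$. Averaging \eqref{Triangle} over two such points gives the same bound for $\log(\rho''/\rho')$.

If $v$ is archimedean, covering a disc by smaller discs shows that $\rho'/\rho\gg\tau^{-1/2}$. Then $K^2\omega\gg1$, which absorbs the constants and the factor $n$ in $R_{1,v}$. So in all cases $\log(R_{j,v}/\rho_{j,v})\lesssim\omega$ for $j=1$, and likewise for $j=2$. At least half of the pairs have $|\xi_j|_v\geq\rho_{j,v}$ for both $j$. Therefore
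\[\EE k_v\leq m+\omega\leq\sum_j\log(R_{j,v}/\rho_{j,v})+3\omega\lesssim\omega.\qedhere\]
\end{proof}

This lets us give all members the same scale. Since $|\Delta|\lesssim M$, we may pass to a dense subfamily whose members have a common distance $d_0$. By Lemma \ref{Spread}, a dense set of pairs in each member has $\|\bk(d_{pq})-\bk(d_0)\|\approx H(C)$. By Theorem \ref{GK} these pairs span $\gtrsim M$ distances. So one such distance is shared by a dense subfamily, and we may assume that
\[H(C)\approx H\quad\text{for all }C\in\cC.\]
Removing unused distances from $\Delta$, we have $\|\bk(d)-\bk(d_0)\|\lesssim H$ for all $d\in\Delta$.

Call a fixed number $\theta>0$ \emph{small} if $n^{4\theta}\leq M$. The minimality of $M$ is used only in the next lemma.

\begin{Lemma}\label{Descent}
Let $\theta$ be small and $\tau=n^{-\theta}$. Then the average over all flags of
\[\sum_{j,v}\sigma_v\log^+\frac{\rho_{j,v}(\tau)}{|\xi_j|_v}\]
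is $\lll H$.
\end{Lemma}
\begin{proof}
Suppose not. By symmetry, assume that the terms with $j=1$ have average $\gtrsim H$. At a finite place, an \emph{$s$-cell} is a closed ball of radius $s$. At an archimedean place we fix a nested system of dyadic grids, and an $s$-cell is a grid square with side in $(s/4,s/2]$. The $s$-cells are disjoint and have diameter at most $s$, and any two cells at one place are nested or disjoint. If the grids are shifted at random, two points within $s/8$ of each other share an $s$-cell with probability at least $1/4$.

A \emph{level} is a pair $\ell=(v,\lambda)$ with $0<\lambda<|d_0|_v$. Give the levels the measure $\sigma_v\,d\lambda/\lambda$, and put $\Delta_\ell=\{d\in\Delta:|d|_v\leq\lambda\}$. Each $d\in\Delta$ belongs to $\Delta_\ell$ for a set of levels of measure at most $\|\bk(d)-\bk(d_0)\|\lesssim H$. Given $\ell$ and $C$, put $s=\lambda/R_{2,v}$. If $s<\rho_{1,v}$, cut $C$ into \emph{pieces} according to the $s$-cell containing $z_1(p)$. Otherwise $C$ has no pieces at this level. A piece has fewer than $\tau|C|$ points, and all its distances lie in $\Delta_\ell$.

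Consider the proportion of pairs of $C$ with $|\xi_1|_v\leq s$. It is less than $\tau$ for $s<\rho_{1,v}$, and its integral against $ds/s$ over this range is the average of $\log^+(\rho_{1,v}/|\xi_1|_v)$. The constraint $\lambda<|d_0|_v$ removes a range of $s$ of logarithmic length at most $\log(R_{1,v}R_{2,v}/|d_0|_v)$, and these lengths have weighted sum $H(C)$. Replacing $s$ by $s/8$ at the archimedean places removes a further length $\log8$. The total loss is $O(\tau H(C))$, which is negligible. So for suitable grids, the number of flags lying within a piece has integral $\gtrsim|\cC|M^2H$ over the levels.

By pigeonholing, there is an $M'\geq2$ such that the number $t_\ell$ of pieces with between $M'$ and $2M'$ points satisfies
\[\int t_\ell M'^2\gtrsim|\cC|M^2H.\]
If $b_\ell$ counts the bad flags within these pieces, then
\[\int\big(|\Delta_\ell||\cC|M+n^{c_0}b_\ell\big)\lesssim|\cC|M^2H.\]
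So at some level with $t_\ell>0$ we have $|\Delta_\ell||\cC|M+n^{c_0}b_\ell\lesssim t_\ell M'^2$. Now $t_\ell M'\lesssim|\cC|M$ trivially, and $|\Delta_\ell|\gtrsim M'$ by Theorem \ref{GK}. It follows that
\[|\Delta_\ell|\approx M',\qquad t_\ell M'\approx|\cC|M,\qquad b_\ell\lesssim n^{-c_0}t_\ell M'^2.\]

It remains to shrink $Y$. The cells used by one member are disjoint, so at most $M/(KM')$ of them contain more than $K|Y|M'/M$ points of $z_1(Y)$. For a suitable $K=n^{o(1)}$, half of the $t_\ell$ pieces therefore lie in cells with at most this many points. The maximal such cells are disjoint, and they cut out disjoint sets $Y'\subset Y$ with $|Y'|\lesssim GM'$. Say that $Y'$ contains $t'$ of these pieces and $b'$ of their bad flags. Then
\[\sum_{Y'}\big(r|Y'|M'+n^{c_0}b'\big)\lesssim t_\ell M'^2\ll\sum_{Y'}t'M'^2.\]
Some $Y'$ thus has $r|Y'|M'+n^{c_0}b'\lesssim t'M'^2$. With its pieces it forms an admissible system, and $M'\lesssim\tau M$. This contradicts minimality.
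\end{proof}

We can now replace $k$ by a positive semidefinite kernel. For small $\theta$, take $\rho_{j,v}=\rho_{j,v}(n^{-\theta})$ and define, for all $p,q\in C$,
\[\kappa_v^\theta(p,q)=
\begin{cases}
\displaystyle\sum_j\log\frac{R_{j,v}}{\max(|\xi_j|_v,\rho_{j,v})}&\text{if $v$ is finite},\\[3ex]
\displaystyle\frac12\sum_j\log\frac{|\xi_j|_v^2+R_{j,v}^2}{|\xi_j|_v^2+\rho_{j,v}^2}&\text{if $v$ is archimedean}.
\end{cases}\]
Extend $\kappa^\theta_v$ bilinearly to signed measures on $C$, and put $\langle\cdot,\cdot\rangle_\theta=\sum_v\sigma_v\kappa_v^\theta$. We need three properties.
\begin{enumerate}[(K1)]
\item Each $\kappa_v^\theta$ is positive semidefinite, and so is $\kappa_v^\theta-\kappa_v^{\theta'}$ for $\theta'<\theta$.
\item On the diagonal, $\langle\delta_p,\delta_p\rangle_\theta\lesssim n^{2\theta}H$.
\item Off the diagonal, $\kappa_v^\theta\leq k_v$ at finite places and $\kappa_v^\theta\leq k_v+n^{-2}$ at archimedean ones. The average of $\|k-\kappa^\theta\|$ over all flags is $\lll H$.
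\end{enumerate}
Property (K1) holds because the summands are, in the two cases,
\[\int_\rho^R1_{|\xi|\leq s}\,\frac{ds}s\qquad\text{and}\qquad\int_0^\infty e^{-s|\xi|^2}\big(e^{-s\rho^2}-e^{-sR^2}\big)\frac{ds}s.\]
For (K2), a proportion $\gg n^{-2\theta}$ of the pairs lie in a ball realizing $\rho_{j,v}$. These have $k_v\geq\log(R_{j,v}/\rho_{j,v})$, less $\log2$ at an archimedean place, and we apply \eqref{Height}. The last part of (K3) is Lemma \ref{Descent}, apart from an archimedean error of at most $n^{-2}+\sum_j\min(1,\rho_{j,v}^2/|\xi_j|_v^2)$. This has average $O(n^{-2}+n^{-\theta}\log n)$, because for $t\geq1$ a proportion $O(t^2n^{-\theta})$ of the pairs have $|\xi_j|_v\leq t\rho_{j,v}$.

Call two vectors \emph{close} if the norm of their difference is $\lll H$. Write $u_F$ for the uniform probability measure on $F$, and put $\bm(C,p)=\EE_{q\in C\setminus\{p\}}\bk(d_{pq})$.

\begin{Lemma}\label{Equi}
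Fix $\eps>0$ with $n^\eps\lll M$. After passing to a dense subfamily, there are a vector $\bm$ and a set of \emph{ordinary} points in each member, omitting only a negligible proportion, with the following property. If $p\in C$ is ordinary and $F\subset C\setminus\{p\}$ consists of at least $n^\eps$ ordinary points, then $\EE_{q\in F}\bk(d_{pq})$ and $\bm(C,p)$ are both close to $\bm$.
\end{Lemma}
\begin{proof}
Put $\theta=\eps/4$. By (K3), choose $0<c<\theta$ so that $\|k-\kappa^\theta\|$ has average at most $n^{-2c}H$. Put $\theta'=c/10$, and choose $c'>0$ in the same way for $\theta'$. For the moment, call $p$ ordinary if
\[\EE_q\|k(p,q)-\kappa^\theta(p,q)\|\leq n^{-c}H,\qquad\EE_q\|k(p,q)-\kappa^{\theta'}(p,q)\|\leq n^{-c'}H.\]
By Markov's inequality, after discarding a negligible proportion of the members, all but a negligible proportion of the points in each member are ordinary.

Let $p$ and $F$ be as in the statement, and put $\nu=u_F-u_C$. By \eqref{Height}, (K2) and (K3), both $\langle u_F,u_F\rangle_\theta$ and $\langle u_C,u_C\rangle_\theta$ are at most $H(C)+n^{-c}H$. As the points of $F$ are ordinary, $\langle u_F,u_C\rangle_\theta\geq H(C)-2n^{-c}H$. Hence, by (K1),
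\[\langle\nu,\nu\rangle_{\theta'}\leq\langle\nu,\nu\rangle_\theta\ll n^{-c}H.\]
Cauchy-Schwarz and (K2) give $\|\kappa^{\theta'}(\delta_p,\nu)\|\lesssim n^{\theta'-c/2}H$. Since $p$ is ordinary, $\EE_{q\in F}\kappa^{\theta'}(p,q)$ is therefore close to $\EE_{q\neq p}k(p,q)$. In particular the weighted sum of its coordinates is $H(C)$, up to a negligible error. By \eqref{Height} and the upper bounds in (K3), it is then also close to $\EE_{q\in F}k(p,q)$. We have shown that
\begin{equation}\label{Mean}
\EE_{q\in F}\bk(d_{pq})\text{ is close to }\bm(C,p).
\end{equation}

It remains to compare the vectors $\bm(C,p)$. By regularity, the set of distances from an ordinary $p$ to the other ordinary points of $C$ is a dense subset of $\Delta$. If two such sets share $n^\eps$ elements, the corresponding vectors are close, by \eqref{Mean}. A collection of these sets whose pairwise intersections are all smaller than $n^\eps$ has size $\lesssim1$. Taking a maximal such collection, we divide all the pairs $(C,p)$ into $\lesssim1$ classes, in each of which the vectors $\bm(C,p)$ are close to one another.

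Suppose that the points of $C$ in some class form a set $F$ with $|F|>2n^\eps$. Interchange the averages in $\EE_{p\in F}\EE_q\bk(d_{pq})$ and apply \eqref{Mean} at the ordinary points $q$. This shows that the vectors of the class are close to $\EE_{q\in C}\bm(C,q)$. The smaller classes contain $\lesssim n^\eps$ points of $C$, which we cease to call ordinary. Now each member is associated with one of $\lesssim1$ vectors, and we pass to a dense subfamily with the same vector $\bm$.
\end{proof}

Two sides of a triangle which are short at some place make the third side more likely to be short there. By Lemma \ref{Equi}, few distances can share such a bias. So two sides nearly determine the third.

\begin{Lemma}\label{Triangles}
There is a set $\Theta\subset\Delta^3$, containing $\lesssim M$ triples with any given first entry, such that $(d_{pq},d_{ps},d_{qs})\in\Theta$ for a dense set of tuples $(C,p,q,s)$ with $p,q,s\in C$.
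\end{Lemma}
\begin{proof}
By the diagonal argument it is enough to prove this with $n^\eps M$ in place of $M$, for each sufficiently small $\eps>0$. Apply Lemma \ref{Equi}. Let $f_v(d)=\pm1$ be the sign of the coordinate $(\bk(d)-\bm)_v$, and put
\[\Phi(d_1,d_2,d_3)=\sum_v\sigma_vf_v(d_1)f_v(d_2)\big(\bk(d_3)-\bm\big)_v.\]
We claim that the average $\EE\Phi$ of $\Phi(d_{pq},d_{ps},d_{qs})$, over all members and all triples of distinct points in them, is $\gtrsim H$.

Define the signed measures
\[\phi_p=\delta_p-u_C,\qquad\psi_{p,v}=\frac1{|C|}\sum_{q\neq p}f_v(d_{pq})\phi_q.\]
Let $\theta$ be small. By (K2), (K3) and the closeness of $\bm(C,p)$ to $\bm$, the vectors $\kappa^\theta(\phi_p,\phi_q)$ and $\bk(d_{pq})-\bm$ are close on average over the flags. This has two consequences, in which the diagonal terms are negligible by (K2). First, $\EE\Phi$ differs by $\lll H$ from
\[S(\theta)=\EE\sum_v\sigma_v\kappa_v^\theta(\psi_{p,v},\psi_{p,v}).\]
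Second, $\EE\sum_v\sigma_v\kappa_v^\theta(\phi_p,\psi_{p,v})$ differs by $\lll H$ from $\EE\|\bk(d_{pq})-\bm\|$, and so is $\gtrsim H$ by Lemma \ref{Spread}. Since $\EE\langle\phi_p,\phi_p\rangle_\theta\lesssim n^{2\theta}H$, Cauchy-Schwarz gives $S(\theta)\gtrsim n^{-2\theta}H$. By (K1), $S(\theta)\geq S(\theta')\gtrsim n^{-2\theta'}H$ for every $0<\theta'<\theta$. Hence $S(\theta)\gtrsim H$, and the claim follows.

As $|\Phi|\lesssim H$, there is a $K=n^{o(1)}$ such that a proportion $1/K$ of the tuples $(C,p,q,s)$ consist of ordinary points and have $\Phi\geq H/K$. Fix $d_1$ and $d_2$. Then $\Phi$ is a linear functional of $\bk(d_3)-\bm$ with norm at most $1$. By Lemma \ref{Equi}, for each ordinary $q\in C$, fewer than $n^\eps$ ordinary points $s\in C$ have $\Phi(d_1,d_2,d_{qs})\geq H/K$.

Call a distance \emph{popular} if it is attained by at least $|\cC|M/K'$ flags with ordinary points. For a suitable $K'=n^{o(1)}$, the unpopular distances account for a proportion at most $1/(2K)$ of the flags with ordinary points. By the previous paragraph, for given $d_1,d_2$ there are $\lesssim n^\eps$ popular $d_3$ with $\Phi\geq H/K$. Let $\Theta$ be the set of these triples.
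\end{proof}

\begin{proof}[Proof of Lemma \ref{Key}]
We must prove \eqref{Goal}. By Lemma \ref{Triangles}, a dense set of flags $(C,p,q)$ have $\gtrsim M$ points $s\in C$ with $(d_{pq},d_{ps},d_{qs})\in\Theta$. Discard the bad flags. Of those remaining, $\gtrsim|\cC|M$ have the same value $d_{pq}=d_1$. Fix a segment of squared length $d_1$. Let $\Omega$ be the set of points whose squared distances $d_2,d_3$ from its two ends satisfy $(d_1,d_2,d_3)\in\Theta$, so that $|\Omega|\lesssim M$. For each of our flags, the rigid motion $g$ taking the segment to $(p,q)$ has $|g\Omega\cap Y|\gtrsim M$. Each motion arises from at most $\mu$ flags. Lemma \ref{Copies} now gives \eqref{Goal}.
\end{proof}

We turn to additive structure. For finite sets $\cP$ and $T$ in an abelian group, say that $T$ has \emph{growth $G$ on $\cP$} if some dense set of pairs $(p,t)\in\cP\times T$ gives $\lesssim G|\cP|$ distinct sums. A set of \emph{approximate periods} of $\cP$ is a set of elements $x$ with $|\cP\cap(\cP+x)|\gtrsim|\cP|$. The passage to a fibre in the next proof goes back to Katz and Koester \cite{KK}.

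\begin{Lemma}\label{Improve}
Let $\cP\subset\RR^2$ have $n$ points and $|\Delta(\cP)|\lesssim n$, and let $T$ have growth $G\geq1$ on $\cP$. Then some $T'\subset T$ with $|T'|\gtrsim|T|/G$ has growth $G^{\beta-1}$. Consequently $\cP$ has $\gtrsim|T|/G^\gamma$ approximate periods.
\end{Lemma}
\begin{proof}
By pigeonholing, there is a dense $E\subset\cP\times T$ whose set of sums $Y$ has size $\lesssim Gn$, with each sum represented between $r$ and $2r$ times. Then $r\approx n|T|/|Y|\gtrsim|T|/G$. Let $\cC$ be the family of sets
\[C_t=\{p+t:(p,t)\in E\}\]
whose size is at least half the average. These have $\approx n$ points, and their distances lie in $\Delta(\cP)$. By Lemma \ref{Key}, $\gtrsim|Y|rn$ flags have their pair in $\gtrsim rG^{1-\beta}$ members. Fix $x\in Y$ such that $\gtrsim rn$ of these flags have the form $(C_t,x,y)$, and let $T'=\{t:x\in C_t\}$. Then $|T'|\approx r$, and these flags give a dense set of pairs $(y-t,t)\in\cP\times T'$. Each of the sums $y$ lies in $\gtrsim rG^{1-\beta}$ of the sets $C_t$ with $t\in T'$, and these sets have total size $\lesssim rn$. So there are $\lesssim G^{\beta-1}n$ sums, as required.

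Now iterate. Since $\sum_{j\geq0}(\beta-1)^j=\gamma$, the diagonal argument gives a set $T''$ of size $\gtrsim|T|/G^\gamma$ with growth $1$. By Cauchy-Schwarz,
\[\sum_{t,t'\in T''}|\cP\cap(\cP+t-t')|\gtrsim n|T''|^2.\]
So for some $t'$, the differences $t-t'$ are approximate periods for a dense set of $t\in T''$.
\end{proof}

Taking $T=-\cP$ proves the theorem on general point sets. For the main theorem we must show that a Cartesian product meets the threshold $2/3$. We need the analogue of Theorem \ref{GK} for the form $Q(x,y)=xy$, which is essentially due to Roche-Newton and Rudnev \cite{RR}. We include a proof, since we cannot restrict the number of points on an axis-parallel line.

\begin{Lemma}\label{Minkowski}
A multiset of $m$ points in $\RR^2$, with no point repeated more than $w\leq m$ times, contains $\lesssim wm^3$ quadruples with $Q(p-q)=Q(p'-q')\neq0$.
\end{Lemma}
\begin{proof}
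The count is the squared $\ell^2$ norm of the representation function of $Q(p-q)$ on the non-zero reals. We can split the multiset into $w$ sets of size $O(m/w)$, so by the triangle inequality it suffices to treat $w=1$. Divide the points into $O(\log^2m)$ classes, according to the dyadic number of points on the vertical and on the horizontal line through them. If the latter number is between $l$ and $2l$, the class has at most $2l$ points on any horizontal line and at most $m/l$ on any vertical line. By the triangle inequality again, we may assume that $p,p'$ lie in one given class and $q,q'$ in another.

To points $p=(x,y)$ and $p'=(x',y')$ of the same class attach the line $\{(u,y'-ux,y-ux'):u\in\RR\}$. Each quadruple gives two lines meeting at a point with $u\neq0$. Among the lines through such a point, $p$ determines $p'$, so there are at most $m$ of them. Among the lines in a plane, either $p$ determines $p'$, or one of $p,p'$ is confined to a vertical line and the other to a horizontal line. So a plane contains $O(m)$ lines. Finally, $x,y,x',y'$ are affine Pl\"ucker coordinates, so a ruling of a regulus is an irreducible curve of degree at most $2$ in these variables. Some coordinate is non-constant on it, so it too contains $O(m)$ of our lines.

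For $O(m^2)$ lines with $O(m)$ in any plane or regulus, \cite[Theorem 1.2]{GK} states that $O(m^3/k^2)$ points lie on $k$ or more lines, for $2\leq k\leq m$. Summing over dyadic $k$ finishes the proof.
\end{proof}

From now on $A$ is a set of $N$ real numbers with $|\Delta(A\times A)|\lesssim N^2$, and $n=N^2$. Put $D=A-A$ and $S=\{X^2:X\in D\}$, so that $|S+S|\lesssim N^2$. The next proof uses Hanson's identity for products of differences and, following Pohoata, Solymosi's inequality \cite{So}. The latter says that a set $B$ of positive reals has $O(|B+B|^2\log(2|B|))$ solutions to $b_1b_2=b_3b_4$. Our gain comes from using all the representations of each difference.

\begin{Lemma}\label{Start}
Either $A$ or $-A$ has growth $N^{2/3}$ on $A$.
\end{Lemma}
\begin{proof}
Suppose not. Then there is an integer $w\lll N^{1/3}$ such that, for all but a negligible proportion of the pairs $(a,a')\in A^2$, both $a+a'$ and $a'-a$ have at most $w$ representations. Choose a dense set $E$ of these pairs such that each element of $D_0=\{a'-a:(a,a')\in E\}$ has between $r$ and $2r$ representations in $E$. Thus $r\leq w$, $|D_0|\approx N^2/r$ and $0\notin D_0$.

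Let $S_0=\{X^2:X\in D_0\}$, so that $|S_0+S|\leq K|S_0|$ with $K\lesssim r$. Pl\"unnecke's inequality \cite[Section 6.5]{TV} gives a non-empty $S'\subset S_0$ with $|S'+S+S|\leq K^2|S'|$. Applying it repeatedly to what remains of $S_0$, we find $S_1\subset S_0$ with $|S_1|\geq|S_0|/2$ such that $\Sigma=S_1+S+S$ has size $\lesssim rN^2$.

Let $X=a'-a$ and $Y=b'-b$ with $(a,a'),(b,b')\in E$, and put $Z=(a-b)^2+(a'-b')^2$. Then
\[Z+2XY=(a-b')^2+(a'-b)^2.\]
So for $s\in S_1$, both $Z+s$ and $Z+s+2XY$ lie in $\Sigma$. We show that $Z+s$ usually takes many values when $X$ and $Y$ are fixed. Let $J$ be the number of solutions to
\[Z+s=Z_1+s_1,\]
summed over all $X,Y\in D_0$, where $Z_1$ comes from second representations $(a_1,a_1')$ of $X$ and $(b_1,b_1')$ of $Y$. If $s=s_1$, there are at most two choices of $a_1$ once the other variables are given. These solutions contribute $\lesssim N^4|S_1|r\lesssim N^6$. For the others we use the identity
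\[Z-Z_1=2\,Q\big((a-a_1,\,a+a_1')-(b-b_1,\,b+b_1')\big).\]
The points $(a-a_1,a+a_1')$ form a multiset of size $\approx rN^2$. Each point determines $a_1+a_1'$, so it is repeated at most $w$ times. By Lemma \ref{Minkowski}, the representation function of $Z-Z_1$ has squared $\ell^2$ norm $\lesssim wr^3N^6$ away from $0$. By Theorem \ref{GK}, that of $s_1-s$ has squared norm $\lesssim N^6/r^4$. Cauchy-Schwarz gives
\[J\lesssim N^6(w/r)^{1/2}.\]

For half of the pairs $(X,Y)$, the number of values of $Z+s$ is therefore $\gg(r^2|S_1|)^2|D_0|^2/J\approx N^8/J$. Each value gives a representation of $2XY$ in $\Sigma-\Sigma$. By Solymosi's inequality for $S_0$, these pairs have $\gtrsim|D_0|^4/N^4\approx N^4/r^4$ distinct products. Hence
\[\frac{N^4}{r^4}\cdot\frac{N^8}{J}\lesssim|\Sigma|^2\lesssim r^2N^4.\]
This gives $N^2\lesssim r^{11/2}w^{1/2}\leq w^6$, a contradiction.
\end{proof}

Let $\delta$ be the least number for which $A$ or $-A$ has growth $N^\delta$ on $A$; it exists by the diagonal argument. Once there are polynomially many approximate periods, we can bound $\delta$ more efficiently. We use the fact that a set with small sumset has few consecutive differences, as in \cite{RSSS}. We also use the Szemer\'edi-Trotter theorem \cite{ST}, that $m$ points and $l$ lines have $O((ml)^{2/3}+m+l)$ incidences.

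\begin{Lemma}\label{Squeeze}
If $A$ has $\gtrsim N^\nu$ approximate periods, where $\nu>0$, then $\delta\leq1/3$ or $\nu\leq3-5\delta$.
\end{Lemma}
\begin{proof}
Divide $D$ into classes according to the dyadic number of representations. For each approximate period $h$, the pairs $(a,b)$ with $a,a+h,b\in A$ form a dense set. So there are two classes, and a set $B$ of $\approx N^\nu$ approximate periods, such that for each $h\in B$ a dense set of these pairs have $a-b$ in the first class and $a+h-b$ in the second. Let $D_1$ be the union of the two classes and put $L=|D_1|$. Counting representations, and using the definition of $\delta$, we get
\[|D_1\cap(D_1-h)|\approx L\gtrsim N^{1+\delta}\qquad(h\in B).\]

Let $K=n^{o(1)}$ be suitably large. Let $\Delta_0$ be the set of numbers $x$ with the following property: for at least $L/4$ elements $d\in S+S$, we have $d+x\in S+S$, and at most $KN^2/L$ elements of $S+S$ lie between $d$ and $d+x$. Counting the pairs $(d,d+x)$ gives $|\Delta_0|\lesssim N^4/L^2$.

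Fix $h\in B$, and consider the consecutive elements $X<X'$ of $D_1\cap(D_1-h)$. For most of them, at most $K$ elements of $D_1$ lie between $X$ and $X'$. For each square $t$ of an element of $D_1$, the intervals with ends $(X+h)^2+t$ and $(X'+h)^2+t$ cover each real number $O(1)$ times. On average they therefore contain $\lesssim N^2/L$ elements of $S+S$. So for most of the consecutive pairs we also have
\[(X'+h)^2-(X+h)^2=(X'^2-X^2)+2h(X'-X)\in\Delta_0.\]

Take the points $(X'-X,X'^2-X^2)$, where $X<X'$ are elements of $D_1$ with at most $K$ elements between them. These points are distinct, and there are $\lesssim L$ of them. They have $\gtrsim L|B|$ incidences with the lines $y+2hx=d$, where $h\in B$ and $d\in\Delta_0$. Since $\nu>0$, the Szemer\'edi-Trotter theorem gives $L\lesssim|\Delta_0|$ or $L|B|\lesssim|\Delta_0|^2$. That is, $L^3\lesssim N^4$ or $L^5N^\nu\lesssim N^8$.
\end{proof}

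\begin{proof}[Proof of Main theorem]
If the theorem fails for some $\eps$, there is a sequence of counterexamples with $N\to\infty$ and $|\Delta(A\times A)|\lesssim N^2$. Put $\cP=A\times A$. One of $\cP$ and $-\cP$ has growth $n^\delta$ on $\cP$. By Lemma \ref{Improve}, $\cP$ has $\gtrsim N^{2\nu}$ approximate periods, where $\nu=1-\gamma\delta$. Both coordinates of each are approximate periods of $A$, so $A$ has $\gtrsim N^\nu$ of them.

Lemma \ref{Start} gives $\delta\leq2/3$, and $\gamma<3/2$, so $\nu>0$. By Lemma \ref{Squeeze}, either $\delta\leq1/3$ or
\[1-\tfrac32\delta\leq\nu\leq3-5\delta.\]
In both cases $\delta\leq4/7$, and hence $\nu\geq1/7$. By Cauchy-Schwarz, $a+b=c+d$ has $\gtrsim N^{3-\delta}\geq N^{17/7}$ solutions in $A$. So the sets were not counterexamples after all.
\end{proof}

\end{document}
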